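\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\fm}{\mathfrak{m}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}\newcommand{\ot}{\otimes}\newcommand{\act}{\triangleright}
\newcommand{\mop}{\mathrm{mop}}\newcommand{\Vect}{\mathrm{Vec}}
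\newcommand{\ld}[1]{{}^{\vee}\!#1}
\newcommand{\md}{\text{-}\mathrm{mod}}\newcommand{\bmd}{\text{-}\mathrm{bimod}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\HC}{HC}
\newcommand{\iHom}{\underline{\Hom}}

\begin{document}

\title[When the Center Determines a Pre-Tensor Category]{When the Drinfeld Center Determines\\ a Finite Pre-Tensor Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'ecoppet and Stroi\'nski proved that, over a perfect field, a finite pre-tensor category is Morita equivalent to a finite tensor category exactly when its Drinfeld center is a finite tensor category. We show that it suffices for the unit of the center to be simple, and that the field may be arbitrary. Over an algebraically closed field, we then answer their question of whether the center is a complete Morita invariant. It is complete when its projective objects have duals, and we classify the categories for which this happens. It is not complete in general: in every characteristic, infinitely many Morita classes share one center. As an application, we complete the description of the fully dualizable finite braided pre-tensor categories.
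\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over an algebraically closed field, the Morita class of a finite tensor category is determined by its Drinfeld center. This is due to Etingof, Nikshych and Ostrik for fusion categories \cite{ENO}, and to Ostrik and Utiralova in general \cite[Corollary 5.14]{OU}; see also \cite{SY} on Brauer--Picard groupoids in this setting. Rigidity does not survive the passage to bimodules or to relative Deligne products. Higher Morita theory \cite{BJS,De} therefore works with finite \emph{pre-tensor} categories, in which only projective objects are required to have duals.

The Morita theory of these categories was developed by D\'ecoppet and Stroi\'nski \cite{DS}. Their main theorem states that, over a perfect field, a finite pre-multitensor category $\cC$ is Morita equivalent to a finite multitensor category if and only if $\cZ(\cC)$ is rigid. They ask whether $\cZ(\cC)$ always determines the Morita class of $\cC$ over an algebraically closed field \cite[Question 2.34]{DS}, and observe that it does when $\cZ(\cC)$ is rigid.

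\subsection{Results}

Our first result replaces rigidity of the center by a condition on a single object, and removes the hypothesis on the field.

\begin{theorem}\label{thm:A}
For a finite pre-multitensor category $\cC$ over an arbitrary field, the following are equivalent:
\begin{enumerate}
\item $\cC$ is Morita equivalent to a finite multitensor category;
\item $\cZ(\cC)$ is rigid;
\item the unit of $\cZ(\cC)$ is semisimple.
\end{enumerate}
Moreover, $\cC$ is Morita equivalent to a finite tensor category if and only if the unit of $\cZ(\cC)$ is simple.
\end{theorem}

We call $\cC$ \emph{simple} if the unit of $\cZ(\cC)$ is simple. The next two theorems answer the question recalled above. Flat deformations are defined in Section \ref{sub:flat}.

\begin{theorem}\label{thm:B}
Let $\cC$ be a finite pre-tensor category over an algebraically closed field.
\begin{enumerate}
\item The center $\cZ(\cC)$ is a pre-tensor category if and only if $\cC$ is a flat deformation of a simple category over a finite dimensional local commutative algebra.
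\item In this case, a finite pre-tensor category $\cD$ is Morita equivalent to $\cC$ if and only if $\cZ(\cD)\simeq\cZ(\cC)$ as braided monoidal categories.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:C}
Over every algebraically closed field, there are finite pre-tensor categories $\cC_m$, $m\geq2$, that are pairwise not Morita equivalent and whose centers are all equivalent as braided monoidal categories.
\end{theorem}

Thus the hypothesis of Theorem \ref{thm:B}(2) cannot be dropped. In particular, although the introduction of \cite{DS} describes $\cZ(\cC)$ as a pre-tensor category, it need not be one. We do not claim that the categories of Theorem \ref{thm:B} are the only ones determined by their centers.

The proof of Theorem \ref{thm:A} follows the plan of \cite{DS}: find an exact module category, then prove a double centralizer theorem. Exactness comes from the Perron--Frobenius argument of \cite{KM,KMMZ}, which also underlies \cite{CSZ}. The new point is that subobjects of the central unit control all the ideals involved. The main step towards Theorem \ref{thm:B} is that rigidity of the projective objects of $\cZ(\cC)$ forces the radical of its unit to be nilpotent. Here we use the passage to a single cell, familiar from \cite{MM,BEO}. We then construct a Morita equivalence from $\cC\boxtimes_{\cZ(\cC)}\cD^{\mop}$, a variant of the construction in \cite{ENO,OU}, by deforming a separable algebra. The categories $\cC_m$ are of the kind considered in \cite[Section 7.3]{MM} and \cite[Example 3.12]{DS}. The argument that separates them is modeled on Brou\'e's stable equivalences of Morita type \cite{Br}.

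\subsection{Higher Categorical Applications}

Let $\mathrm{Mor}_2^{\mathrm{pre}}$ be the Morita 4-category of finite braided pre-multitensor categories. It is asked in \cite[Question 5.8]{DS} whether its fully dualizable objects are rigid. We show that they are. Together with \cite{De,DS}, this gives a complete characterization.

\begin{corollary}\label{cor:fd}
Over an algebraically closed field, an object $\cB$ of $\mathrm{Mor}_2^{\mathrm{pre}}$ is fully dualizable if and only if its symmetric center is a separable multitensor category. In this case $\cB$ is a multitensor category.
\end{corollary}

We also prove a version of Theorem \ref{thm:A} for relative centers (Corollary \ref{cor:relative}). It supplies the step that \cite[Remark 5.11]{DS} identifies as needed for \cite[Conjecture 4.2.4]{De}.

\section{Preliminaries}

In this section and the next, the field $k$ is arbitrary. Abelian categories are finite and $k$-linear. Functors are linear and right exact, except those introduced as right adjoints.

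\subsection{Finite Pre-Tensor Categories}

We follow the terminology of \cite{DS}. A finite \emph{pre-multitensor} category is a finite monoidal category with right exact product whose projective objects are \emph{rigid}, meaning that they have both duals. It is \emph{pre-tensor} if its unit is indecomposable. Our convention is that $V\ot-$ has left adjoint $\ld V\ot-$ and right adjoint $V^\vee\ot-$. A $\cC$-$\cD$-bimodule category $\cM$ is a \emph{Morita equivalence} if $\cD^{\mop}\to\End_\cC(\cM)$ and $\cC\to\End_\cD(\cM)$ are equivalences. A $\cC$-module category is \emph{exact} if $P\act X$ is projective whenever $P$ is.

Fix a finite pre-multitensor category $\cC$, a projective generator $G$ with an epimorphism $G\to\one$, and a finite $\cC$-module category $\cM$. We use the following facts from \cite[Section 2 and Proposition 4.4]{DS}. Their proofs do not use that $k$ is perfect.

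\begin{enumerate}
\item[(P1)] For projective $P\in\cC$, the functor $P\act-$ is exact and preserves projectives, and $G\act-$ is faithful. The product of a projective and a rigid object is projective, and so is $P\ot Q^\vee$ for projective $P,Q$. Deligne products of finite pre-multitensor categories are pre-multitensor.
\item[(P2)] A right exact lax or oplax module functor is strong. So a module functor has a left adjoint module functor if it is exact, and a right exact right adjoint module functor if it preserves projectives. If $\cM$ is exact, then $\End_\cC(\cM)$ is a finite multitensor category.
\item[(P3)] For projective $Q\in\cM$, the internal Hom $\iHom(Q,-)\colon\cM\to\cC$ is an exact module functor. If $Q$ is a generator and $A=\iHom(Q,Q)$, it identifies $\cM$ with the category $\cC_A$ of right $A$-modules, and $\End_\cC(\cM)^{\mop}\simeq{}_A\cC_A$.
\item[(P4)] We have $\cZ(\cC)\simeq\End_{\cC\boxtimes\cC^{\mop}}(\cC)$. A Morita equivalence $\cM$ between $\cC$ and $\cD$ induces a braided equivalence $\cZ(\cC)\simeq\cZ(\cD)$, under which the two actions on $\cM$ agree.
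\end{enumerate}

Module transformations $\iHom(Q,-)\act Q\to\Phi$ correspond to morphisms $Q\to\Phi(Q)$. Hence $\iHom(Q,-)\act Q$ is projective in $\End_\cC(\cM)$, and it is a generator if $Q$ is one.

The forgetful functor $F\colon\cZ(\cC)\to\cC$ is exact and faithful. We write $I$ for its left adjoint and $F^r$ for its right adjoint, and we often omit $F$. The unit of adjunction and the half-braiding give morphisms
\[\rho_{X,V}\colon X\ot V\longrightarrow FI(X)\ot V\cong V\ot FI(X).\]

\begin{lemma}\label{lem:coend}
A morphism $t\colon FI(X)\to Y$ is zero if $(V\ot t)\rho_{X,V}=0$ for all projective $V$.
\end{lemma}

\begin{proof}
Let $K\subseteq FI(X)$ be the sum of the images of the mates $\ld V\ot X\ot V\to FI(X)$. Taking $V=G$ shows that $K$ contains the image of $X$. The half-braiding is multiplicative, so it maps $K\ot V$ into $V\ot K$ for projective $V$. By (P2), $K$ is a subobject in $\cZ(\cC)$. Hence $K=FI(X)$.
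\end{proof}

\subsection{Ideals}

\begin{definition}
An \emph{ideal} of $\cC$ is a subobject $J$ of $\one$ in $\cZ(\cC)$.
\end{definition}

Half-braidings are determined on projective objects. So an ideal is the same as a subobject $J\subseteq\one$ in $\cC$ such that $J\ot P=P\ot J$ inside $P$ for all projective $P$. For $X\in\cM$, we write $JX$ for the image of $J\act X\to X$. This also defines the product of ideals, which is commutative.

An ideal $\cI$ of morphisms in $\Proj(\cM)$ is \emph{stable} if it is closed under $P\act-$ for all projective $P$. Let $\cI(X)\subseteq X$ be the sum of the images of the composites $Q\xrightarrow{f}Q'\xrightarrow{g}X$ with $f\in\cI$.

\begin{lemma}\label{lem:stable}
If $\cI$ is stable and $P$ is projective, then $\cI(P\act X)=P\act\cI(X)$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is immediate. Take $f\colon Q\to Q'$ in $\cI$ and $g\colon Q'\to P\act X$. The mate of $gf$ is $\tilde g\circ(\ld P\act f)$, where $\tilde g$ is the mate of $g$. Choose an epimorphism $P'\to\ld P$ with $P'$ projective. After precomposition with the epimorphism $P'\act Q\to\ld P\act Q$, the mate of $gf$ factors through $P'\act f\in\cI$. So it lands in $\cI(X)$, and $gf$ lands in $P\act\cI(X)$.
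\end{proof}

\begin{corollary}\label{cor:stable}
\begin{enumerate}
\item If $\cC\neq0$, there is a nonzero $\cC$-module category whose projective objects have no nonzero proper stable ideal.
\item If $\cC$ is simple, then $\Proj(\cC)$ has no nonzero proper ideal that is stable on both sides.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\cI$ be a maximal proper stable ideal for the left regular module. By Lemma \ref{lem:stable} and right exactness, the objects $X$ with $\cI(X)=0$ form a module category. Its projective objects are the $Q/\cI(Q)$, with morphisms taken modulo $\cI$.

(2) If $\cI$ is stable on both sides and $J=\cI(\one)$, then $P\ot J=\cI(P)=J\ot P$. So $J$ is an ideal. If $J=0$, then $\cI=0$. If $J=\one$, then $\cI(P)=P$, so that $\mathrm{id}_P\in\cI$ for all projective $P$.
\end{proof}

\subsection{Quotients and Corners}\label{sub:base}

Let $J$ be an ideal. The objects of $\cM$ with $JX=0$ form a subcategory $\cM/J$ closed under subquotients. The reflection onto it is $X\mapsto X/JX=(\one/J)\act X$.

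Suppose now that $J^2=J$, and put $u=J\ot J$. Write $\cM=\Lambda\md$. Then $J\act-$ is tensoring with a bimodule $N$ that maps onto an ideal $\fa\subseteq\Lambda$. The two maps $J\ot J\to J$ are equal and surjective. Hence $\fa N=N=N\fa$, and the kernel of $N\to\fa$ is killed by $\fa$ on both sides. It follows that $\fa=\Lambda f\Lambda$ for an idempotent $f$, and
\[N\ot_\Lambda N\cong\fa\ot_\Lambda\fa\cong\Lambda f\ot_{f\Lambda f}f\Lambda.\]
So the essential image $u\cM$ of $u\act-$ is equivalent to $f\Lambda f\md$, and
\[q=u\act-\colon\cM\to u\cM\]
is the Serre quotient by $\cM/J$. Its left adjoint is the inclusion, and we denote its right adjoint by $j_*$. The projective objects of $u\cM$ are the projective $Q\in\cM$ with $JQ=Q$. All this applies equally to $\cZ(\cC)$ acting on itself. Passing to right adjoints in $q(\ld V\act X)\cong\ld V\act qX$ gives
\begin{equation}\label{eq:jstar}
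j_*(V\act Y)\cong V\act j_*Y\quad\text{whenever $V$ has a left dual.}
\end{equation}

Let $e$ be either $\one/J$ or $u$. It is central, and both maps between $e$ and $e\ot e$ induced by its comparison with $\one$ are invertible. So $e\cC$ is monoidal with unit $e$, and $e\ot-\colon\cC\to e\cC$ is monoidal. Every projective object of $e\cC$ is a summand of some $e\ot P$ with $P$ projective, so $e\cC$ is pre-multitensor. An object $X$ acts on $e\cC$ and on $e\cM$ through $e\ot X$, and module functors commute with $e\act-$. Therefore
\[\cZ(e\cC)=e\cZ(\cC),\qquad\End_{e\cC}(e\cM)=e\End_\cC(\cM).\]
By (P4), if $\cM$ is a Morita equivalence between $\cC$ and $\cD$, then $e\cM$ is one between $e\cC$ and $e\cD$.

\section{Simple Finite Pre-Tensor Categories}

\subsection{Exactness}

Let $P_1,\dots,P_n$ be the indecomposable projective objects of $\cC$. The next lemma is the argument of \cite[Theorem 11]{KMMZ}; compare \cite[Theorem 6.16]{CSZ} and \cite[Theorem 4.8]{DS}.

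\begin{lemma}\label{lem:PF}
Suppose that $\mathbb R\ot K_0(\Proj\cC)$ contains an idempotent $\delta=\sum_ic_i[P_i]$ with all $c_i>0$. Suppose also that no nonzero morphism $f$ of $\Proj(\cM)$ has $P\act f$ radical for all projective $P$. Then $\cM$ is exact.
\end{lemma}

\begin{proof}
Let $\gamma(X)\in K_0(\Proj\cM)$ be the class of the projective cover of $X$. Coefficientwise, $\gamma(P\act X)\leq[P]\gamma(X)$. Equality holds exactly when $P\act-$ preserves the projective cover of $X$. Put $v=\sum_ic_i\gamma(P_i\act X)$. Since $\delta^2=\delta$,
\[\delta v-v=\sum_{i,j}c_ic_j\big([P_j]\gamma(P_i\act X)-\gamma(P_j\act P_i\act X)\big).\]
The left side is killed by $\delta$, and every term on the right is nonnegative. As $G\act-$ is faithful, all the terms vanish. So if $f$ is a minimal projective presentation of $P_i\act X$, then $P_j\act f$ is radical for all $j$. Hence $f=0$, and $P_i\act X$ is projective.
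\end{proof}

\begin{proposition}\label{prop:exact}
Let $\cC$ be simple.
\begin{enumerate}
\item The object $P\ot X\ot Q$ is projective for all $X$ and all projective $P,Q$.
\item There is a nonzero indecomposable exact $\cC$-module category.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q\neq0$ be projective. The morphisms that factor through a sum of copies of $G\ot Q\ot G$ form a nonzero ideal stable on both sides. By Corollary \ref{cor:stable}(2),
\begin{equation}\label{eq:generator}
G\ot Q\ot G\text{ is a projective generator.}
\end{equation}
We construct $\delta$ as in \cite[Proposition 18]{KM}. Put $g=[G]$. By \eqref{eq:generator}, the operator $x\mapsto gxg$ has a strictly positive matrix. It therefore has a positive eigenvector $\delta$, which is its only nonnegative eigenvector up to scaling. Both $g\delta$ and $\delta g$ are nonnegative eigenvectors, hence multiples of $\delta$. Then $\delta^2$ is a nonnegative eigenvector too. After rescaling, $\delta^2=\delta$.

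For (1), apply Lemma \ref{lem:PF} to the $\cC\boxtimes\cC^{\mop}$-module $\cC$ and the idempotent $\delta\boxtimes\delta$. The morphisms $f$ with $P\ot f\ot Q$ radical for all projective $P,Q$ form a proper ideal stable on both sides. This ideal is zero by Corollary \ref{cor:stable}(2). For (2), apply Lemma \ref{lem:PF} in the same way to the module category of Corollary \ref{cor:stable}(1).
\end{proof}

\subsection{Double Centralizers}

The following is a variant of \cite[Theorem 2.31]{DS}.

\begin{proposition}\label{prop:double}
Let $\cC$ be simple, let $\cM\neq0$, and put $\cT=\End_\cC(\cM)^{\mop}$. Then $\cC\to\End_\cT(\cM)$ is an equivalence.
\end{proposition}

\begin{proof}
Write $\cM=\cC_A$ and $\cT={}_A\cC_A$, and put $X=G\ot A$. By Proposition \ref{prop:exact}, $X\ot-$ preserves projectives. So $X$ has a right dual by (P2). The object $X\ot G$ is projective and nonzero. It is a generator by \eqref{eq:generator}, because $G\ot G$ is a summand of a sum of copies of $G$.

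Let $\mathrm{ev}\colon L=X\ot X^\vee\to\one$ be the evaluation. Its cokernel is killed by $-\ot X$, by a zigzag identity, and hence by a projective generator. So $\mathrm{ev}$ is an epimorphism. Let $K$ be its kernel. The map $L\ot\mathrm{ev}-\mathrm{ev}\ot L\colon L\ot L\to L$ lands in $K$, and maps $K\ot L$ onto $K$. Thus, for the algebra $B=X^\vee\ot X$, we get $X\ot_BX^\vee\cong\one$. In other words, $X$ is an invertible $\one$-$B$-bimodule.

The action of $A$ on $X$ is an algebra map $A\to B$, which makes $B$ an algebra in $\cT$. We obtain equivalences
\[\cM\simeq{}_B\cC_A={}_B\cT,\quad Y\mapsto X^\vee\ot Y,\qquad\qquad\cC\simeq{}_B\cC_B={}_B\cT_B,\quad C\mapsto X^\vee\ot C\ot X.\]
They identify the functor in the statement with the Eilenberg--Watts equivalence ${}_B\cT_B\simeq\End_\cT({}_B\cT)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The center of a rigid category is rigid, so (1) implies (2) by (P4). The unit of a finite rigid monoidal category is semisimple, by \cite[Theorem 4.3.8]{EGNO} and the argument of \cite[Proposition 1.17]{DM}, which works over any field. So (2) implies (3).

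Assume (3). Decomposing the central unit writes $\cC$ as a direct sum of simple categories, so we may assume that $\cC$ is simple. Let $\cM$ be as in Proposition \ref{prop:exact}(2). By (P2), $\cT=\End_\cC(\cM)^{\mop}$ is a finite multitensor category. Its unit is indecomposable because $\cM$ is, so $\cT$ is a finite tensor category. By Proposition \ref{prop:double}, $\cM$ is a Morita equivalence between $\cC$ and $\cT$. This proves (1), and one direction of the last assertion. The other direction follows from (P4). \qed

\section{Centers with Rigid Projective Objects}

In this section and the next, $k$ is algebraically closed. We write $\cZ=\cZ(\cC)$, and $\cZ_{(2)}$ for the symmetric center. We regard a functor $X\ot-\ot Y$ on $\cC$ as a $\cZ$-module functor by using the half-braiding with $X$.

\begin{lemma}\label{lem:kunneth}
Let $\cC$ be simple. Then $\cZ$ is a finite tensor category with $\cZ_{(2)}(\cZ)=\Vect$, and $\cC\boxtimes\cC^{\mop}$ is simple. The space of $\cZ$-module transformations $X\ot-\ot Y\to X'\ot-\ot Y'$ is $\Hom(X,X')\ot_k\Hom(Y,Y')$.
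\end{lemma}

\begin{proof}
By Theorem \ref{thm:A}, $\cC$ is Morita equivalent to a finite tensor category $\cT$. Its center has trivial symmetric center by \cite[Proposition 8.6.3]{EGNO} and \cite[Theorem 1.1]{Sh}. The category $\cC\boxtimes\cC^{\mop}$ is Morita equivalent to the finite tensor category $\cT\boxtimes\cT^{\mop}$, so it is simple. Proposition \ref{prop:double} and (P4) now give $\cC\boxtimes\cC^{\mop}\simeq\End_\cZ(\cC)$.
\end{proof}

\subsection{Nilpotence of the Radical}

\begin{proposition}\label{prop:nilpotent}
If $\cZ$ is pre-multitensor, then the intersection of the maximal ideals of $\cC$ is nilpotent.
\end{proposition}

\begin{proof}
Otherwise, some power $J$ of this intersection is nonzero and idempotent. Let $\mathfrak p$ be maximal among the ideals that do not contain $J$. Then $J+\mathfrak p\neq\one$, since $J$ lies in every maximal ideal. The center of $\cC/\mathfrak p$ is again pre-multitensor. Replacing $\cC$ by $\cC/\mathfrak p$, we may assume that $J$ is a nonzero proper idempotent ideal contained in every nonzero ideal.

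Put $u=J\ot J$, $\cC'=u\cC$, $\cZ'=u\cZ=\cZ(\cC')$ and $U=u\ot G$. The object $J$ is simple in $\cZ$, and its image in the Serre quotient $\cZ'$ is the unit. So $\cC'$ is simple.

The natural map $I(z\ot X)\to z\ot I(X)$ is invertible for rigid $z\in\cZ$, by adjunction. By right exactness it is invertible for all $z$. In particular, $I$ maps $\cC'$ to $\cZ'$. The object $P=G\ot G^\vee\ot G\ot G$ is a projective generator of $\cC$. The first three steps show that $u\ot I(P)$ is projective.

\smallskip
\emph{Step 1.} Consider the $\cZ'$-module functor
\[\Theta\colon\cC'\to\cZ',\qquad\Theta(X)=I(U\ot X\ot U).\]
Let $z\neq0$ be projective in $\cZ'$. Then $z$ is projective in $\cZ$, hence rigid, and so $z\ot U=z\ot G$ is projective in $\cC'$. By Proposition \ref{prop:exact}(1), the functor $(z\ot U)\ot-\ot(z\ot U)$ takes short exact sequences of $\cC'$ to split ones. Hence $z\ot z\ot\Theta(-)$ is exact. As $\cZ'$ is a tensor category, $\Theta$ is exact.

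By (P2), $\Theta$ has a left adjoint module functor $-\ot\widetilde U$, for some $\widetilde U\in\cC'$. Its counit $\varepsilon_X\colon\Theta(X)\ot\widetilde U\to X$ is a $\cZ'$-module transformation. Let $[-]$ be the right adjoint of $-\ot\widetilde U$ on $\cC'$. It commutes with $V\ot-$ whenever $V$ has a left dual. Let $t_X\colon F\Theta(X)\to[X]$ be the mate of $\varepsilon_X$. By construction, $t_X$ exhibits $\Theta(X)$ as the value at $[X]$ of the right adjoint of $\cZ'\to\cC'$.

\smallskip
\emph{Step 2.} For $X,V\in\cC'$, put
\[\eta_{X,V}=(V\ot\varepsilon_X)\circ(\rho_{U\ot X\ot U,V}\ot\widetilde U)\colon\ U\ot X\ot U\ot V\ot\widetilde U\longrightarrow V\ot X.\]
This is natural in $V$, and is a $\cZ'$-module transformation in $X$. By Lemma \ref{lem:kunneth}, it is given by an element
\[\eta_V\in\Hom(U,V)\ot_k\Hom(U\ot V\ot\widetilde U,u).\]
Choose an epimorphism $\pi\colon V'\to V$ with $V'$ projective in $\cC'$. Naturality says that $(1\ot\pi^*)\eta_V=(\pi_*\ot1)\eta_{V'}$. Since $\pi^*$ is injective, $\eta_V$ lies in the image of $\pi_*\ot1$. So $\eta_{X,V}$ factors through $V'\ot X$. Taking mates, for rigid $V$ we find that
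\begin{equation}\label{eq:factor}
(V\ot t_X)\circ\rho_{U\ot X\ot U,V}\ \text{ factors through }\ V'\ot[X].
\end{equation}

\smallskip
\emph{Step 3.} Take $X=G^\vee\ot U$, so that $\Theta(X)=u\ot I(P)$. Put $Y=j_*[X]$. By \eqref{eq:jstar}, $Y=G^\vee\ot Y_1$ with $Y_1=j_*[U]$. Let $t\colon FI(P)\to Y$ be adjoint to $t_X$.

Let $V\in\cC$ be projective. By \eqref{eq:factor} for $u\ot V$, and by \eqref{eq:jstar}, the morphism $(V\ot t)\rho_{P,V}$ factors through $V'\ot Y$, where $JV'=V'$. Its composite with $V\ot Y\to V\ot(Y/JY)$ is therefore zero. By Lemma \ref{lem:coend}, $t$ lands in $JY$.

The functor $F^r(G^\vee\ot-)$ is the internal Hom $\iHom(G,-)$ of the $\cZ$-module category $\cC$. Since $\cZ$ is pre-multitensor, (P3) shows that it commutes with $(\one/J)\ot-$. So the kernel of $F^r(Y)\to F^r(Y/JY)$ is $JF^r(Y)$, and the adjoint $\hat t\colon I(P)\to F^r(Y)$ of $t$ lands in $JF^r(Y)$. As $I(P)$ is projective, $\hat t$ factors through the projective cover $\Pi$ of $JF^r(Y)$. We have $J\Pi=\Pi$ because $J^2=J$.

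Now $qF^rj_*$ is right adjoint to $\cZ'\to\cC'$, and $q(\hat t)$ is the adjoint of $t_X$. By Step 1, $q(\hat t)$ is invertible. So $u\ot I(P)$ is a summand of $q\Pi=\Pi$, and is projective in $\cZ$.

\smallskip
\emph{Step 4.} Put $z=I(P)$, a projective generator of $\cZ$, and $w=u\ot z$. By Step 3, $w$ is rigid. The dual $\ld w$ is a summand of $\ld w\ot w\ot\ld w$, so it lies in $u\cZ$. Thus $w\to z$ induces a bijection
\[\Hom(z,w)=\Hom(\ld w\ot z,\one)\cong\Hom(\ld w\ot w,\one)=\Hom(w,w).\]
So $w\to z$ is a split monomorphism, and its cokernel $z/Jz$ is rigid. The image of the evaluation of $z/Jz$ is an ideal killed by $J$. It cannot contain $J=J^2\neq0$, so it is zero. Hence $z/Jz=0$ and $J=\one$, a contradiction.
\end{proof}

\subsection{Flat Deformations}\label{sub:flat}

Let $R$ be a finite dimensional local commutative $k$-algebra with maximal ideal $\fm$. An object $X$ of an $R$-linear finite category is \emph{flat} if $N\mapsto N\ot_RX$ is exact on $R\md$. Equivalently, $\Hom(P,X)$ is a free $R$-module for all projective $P$. The category is \emph{flat} if its projective objects are. We write $X_0=X/\fm X$, and we use the same subscript for the subcategory of objects killed by $\fm$.

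\begin{definition}
A \emph{flat deformation} over $R$ is a flat $R$-linear finite pre-multitensor category $\cC$ whose tensor product is $R$-bilinear. We say that $\cC$ deforms $\cC_0$.
\end{definition}

\begin{lemma}\label{lem:nakayama}
\begin{enumerate}
\item A flat object whose reduction is projective is itself projective.
\item Let $\Phi$ be an $R$-linear functor that sends projective objects to flat ones. If $\Phi$ induces an equivalence on reductions, then $\Phi$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projective cover $P\to X$ is invertible modulo $\fm$. By flatness, its kernel $K$ has $K_0=0$, so $K=0$.

(2) By (1), $\Phi$ preserves projectives, and it sends a projective generator $P$ to a generator. The map $\End(P)\to\End(\Phi P)$ has a free target and is bijective modulo $\fm$. So it is bijective.
\end{proof}

\begin{proposition}\label{prop:structure}
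Let $\cC$ be pre-tensor.
\begin{enumerate}
\item If $\cZ$ is pre-tensor, then $R=\End_\cZ(\one)$ is local, $\cZ_{(2)}(\cZ)\simeq R\md$, and $\cC$ is a flat deformation over $R$ of a simple category.
\item If $\cC$ is a flat deformation of a simple category, then $\cZ$ is pre-tensor.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The unit of $\cZ$ is indecomposable. By Proposition \ref{prop:nilpotent} and the Chinese remainder theorem, there is a unique maximal ideal $J$, and it is nilpotent. The category $\cC/J$ is simple.

Tensoring with a rigid object is exact, and every object of $\cZ$ is a quotient of a rigid one. So $\cZ_{(2)}(\cZ)$ is closed under subquotients. Its objects killed by $J$ are transparent in $\cZ(\cC/J)$, so they are sums of copies of $\one/J$ by Lemma \ref{lem:kunneth}. In particular, $\one/J$ is its only simple object.

Let $Q$ be the projective cover of $\one/J$ in $\cZ_{(2)}(\cZ)$. Then $Q/JQ=\one/J$, and $Q$ maps onto $\one$. Each $J^iQ/J^{i+1}Q$ is a quotient of $(J^i/J^{i+1})\ot(Q/JQ)=J^i/J^{i+1}$. Comparing lengths gives $Q=\one$. Thus $N\mapsto N\ot_R\one$ is an equivalence $R\md\simeq\cZ_{(2)}(\cZ)$, and $J=\fm\one$. Since $F$ is exact, the unit of $\cC$ is flat. Hence so is every rigid object, and in particular every projective one.

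(2) Let $\cE$ be the quotient of $\cC\boxtimes\cC^{\mop}$ by the ideal generated by the endomorphisms $r\boxtimes1-1\boxtimes r$, $r\in R$. Its projective generator $H=G\boxtimes G$ has endomorphisms $\End(G)\ot_R\End(G)$. So $\cE$ is a flat deformation of the simple category $\cC_0\boxtimes\cC_0^{\mop}$. We have $\cZ=\End_\cE(\cC)$, with projective generator $\Pi=\iHom(G,-)\act G$. Write $\Pi=z\ot-$ with $z\in\cZ$.

Let $Q\in\cC$ be projective and put $A=\iHom(G,Q)\in\cE$. This object is flat, because $\Hom(H,A)=\Hom(G^{\ot3},Q)$ is free. So $H\ot A\ot H$ is flat. It is projective by Proposition \ref{prop:exact}(1) and Lemma \ref{lem:nakayama}. Since $G$ is a summand of $H\act G$, the object $H\act\Pi(Q)$ is projective, hence flat. As $H\act-$ is exact and faithful, $\Pi(Q)=z\ot Q$ is flat. Its reduction $z_0\ot Q_0$ is projective because $\cZ(\cC_0)$ is rigid. So $\Pi$ preserves projectives.

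Finally, $G\ot z\ot-\cong(z\ot G)\ot-$ is exact, so $\Pi$ is exact. By (P2), $\Pi$ is rigid.
\end{proof}

\subsection{Lifting a Morita Trivialization}

We write $\End_R(\cM)$ for the category of $R$-linear endofunctors of $\cM$.

\begin{proposition}\label{prop:lift}
Let $\cW$ be a flat deformation over $R$ with $\cZ(\cW_0)\simeq\Vect$. Then there is an $R$-linear $\cW$-module category $\cM$ such that $\cW\to\End_R(\cM)$ is an equivalence.
\end{proposition}

\begin{proof}
A finite pre-multitensor category with center $\Vect$ is the category $\Lambda\bmd$ of bimodules over a finite dimensional algebra \cite[Corollary 4.17]{DS}. Write $\cW_0$ in this form. Choose a projective $P\in\cW$ with $P_0=\Lambda\ot_k\Lambda$, and put $B=P^\vee$. Then $B_0=\End_k(\Lambda)$, which is an algebra in $\cW_0$ through $\Lambda\to\End_k(\Lambda)$. It is separable, because a matrix algebra is separable over $k$. Also $(\cW_0)_{B_0}\simeq\Lambda\md$ as module categories.

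We lift the algebra structure. The $R$-module $\Hom(B^{\ot n},B)=\Hom(P,P^{\ot n})$ is free with reduction $\Hom(B_0^{\ot n},B_0)$. Let $\mu$ be a lift of the multiplication that is associative modulo $\fm^i$. Its associator modulo $\fm^{i+1}$ is a Hochschild $3$-cocycle in $\fm^i/\fm^{i+1}\ot_k\Hom(B_0^{\ot3},B_0)$. By separability, this cocycle is a coboundary. So $\mu$ can be corrected to be associative modulo $\fm^{i+1}$, and by induction to be associative.

Lift the unit to $\iota\colon\one\to B$. By Nakayama's lemma, $\lambda=\mu(\iota\ot B)$ is an automorphism of $B$. It is right $B$-linear, so $\lambda^{-1}\iota$ is a left unit. A right unit exists likewise, and the two agree.

Put $\cM=\cW_B$. If $G$ is a projective generator of $\cW$, then the projective generator $G\ot B$ of $\cM$ is also projective in $\cW$ by (P1). So $\cM$ is flat, and $\cM_0\simeq\Lambda\md$. Identify $\End_R(\cM)$ with $R$-central bimodules over the endomorphism algebra of $G\ot B$. A projective object of $\cW$ preserves the projective objects of $\cM$, so it acts by a bimodule that is free over $R$. The reduction of $\cW\to\End_R(\cM)$ is the equivalence $\Lambda\bmd\simeq\End(\Lambda\md)$. Lemma \ref{lem:nakayama}(2) concludes the proof.
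\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Part (1) is Proposition \ref{prop:structure}, and one direction of (2) is (P4). For the other, identify $\cZ(\cD)$ with $\cZ$. By Proposition \ref{prop:structure}, both $\cC$ and $\cD$ are flat deformations over $R=\End_\cZ(\one)$. Consider the relative Deligne product
\[\cW=\cC\boxtimes_\cZ\cD^{\mop}.\]
It is monoidal, and so is $\cC\boxtimes\cD^{\mop}\to\cW$ \cite[Section 3]{BJS}. For $z\in\cZ$, the balancing $z\boxtimes\one\cong\one\boxtimes z$ is compatible with the half-braidings of $z$ in $\cC$ and in $\cD$.

Let $G'$ be a projective generator of $\cD$, and put $A=\iHom(G',G')\in\cZ$. By (P3), $\cD\simeq\cZ_A$. Hence $\cW\simeq\cC_{FA}$ as a $\cC$-$\cC$-bimodule category, where the right action uses the half-braiding of $A$ (cf.\ \cite{DSPS}). The rigid object $G\boxtimes G'$ corresponds to the projective generator $G\ot FA$. So $\cW$ is a finite pre-multitensor category. For projective $z\in\cZ$, the $R$-module $\Hom(z,A)=\Hom(z\ot G',G')$ is free. So $A$ and $G\ot FA$ are flat, and $\cW$ is a flat deformation over $R$.

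Let $\cZ_\cC(\cW)$ be the category of objects of $\cW$ equipped with a half-braiding with the objects $X\boxtimes\one$. Such an object is an $A$-module in $\cC$ with a half-braiding compatible with the action, that is, an $A$-module in $\cZ$. This and the symmetric argument give equivalences
\begin{equation}\label{eq:centralizers}
\cD^{\mop}\simeq\cZ_\cC(\cW),\quad Y\mapsto\one\boxtimes Y,\qquad\qquad\cC\simeq\cZ_{\cD^{\mop}}(\cW),\quad X\mapsto X\boxtimes\one.
\end{equation}

Let $(w,\gamma)\in\cZ(\cW)$. By \eqref{eq:centralizers}, we may write $w=\one\boxtimes Y$, with its canonical half-braiding with $\cC$. The objects $X\boxtimes\one$ and $\one\boxtimes Y'$ commute, and $\gamma$ is natural and multiplicative. So $\gamma_{\one\boxtimes Y'}$ is a morphism in $\cZ_\cC(\cW)$. These morphisms therefore form a half-braiding on $Y$ in $\cD$, which makes $Y$ an object of $\cZ$. Naturality of $\gamma$ with respect to $z\boxtimes\one\cong\one\boxtimes z$ says that the braiding of $Y$ with $z$ is inverse to that of $z$ with $Y$.

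The objects $X\boxtimes Y'$ generate $\cW$, so we obtain a fully faithful $R$-linear functor $\cZ(\cW)\to\cZ_{(2)}(\cZ)\simeq R\md$. Restricting to objects killed by $\fm$ gives $\cZ(\cW_0)\simeq\Vect$.

By Proposition \ref{prop:lift}, $\cW\simeq\End_R(\cM)$ for some $\cM$. Thus $\cM$ is a $\cC$-$\cD$-bimodule category. Its $\cC$-module endofunctors are $R$-linear, since $R$ acts through $\End_\cC(\one)$. Hence $\End_\cC(\cM)=\cZ_\cC(\End_R(\cM))$, and likewise for $\cD$. By \eqref{eq:centralizers}, $\cM$ is a Morita equivalence. \qed

\section{Morita Classes with a Common Center}

\subsection{Construction}

Fix $m\geq2$. Choose $\zeta\in k^\times$ with $\zeta^i\neq1$ for $1\leq i\leq m^2$, and put
\[\Lambda=\Lambda_m=k\langle x,y\rangle/(x^m,\ y^m,\ yx-\zeta xy),\qquad s=x^{m-1}y^{m-1}.\]
This is a local algebra of dimension $m^2$. Its center is $K=k\oplus ks\cong k[s]/(s^2)$. The coefficient of $s$ is a Frobenius form $\tau$. It satisfies $\tau(ac)=\tau(\sigma(c)a)$, where $\sigma$ is the automorphism with $\sigma(x)=\zeta^{m-1}x$ and $\sigma(y)=\zeta^{1-m}y$.

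Let $\cS$ be the category of finite direct sums of the bimodules $\Lambda$ and $P=\Lambda\ot_k\Lambda$. It is monoidal under $\ot_\Lambda$, and rigid because $\Lambda$ is Frobenius. Let $\cC_m$ be the category of finite dimensional linear presheaves on $\cS$, with Day convolution. It is a finite pre-tensor category with $\Proj(\cC_m)=\cS$. The morphisms that factor through sums of copies of $P$ define an idempotent ideal $J$. In the notation of Section \ref{sub:base}, $u\cC_m=\Lambda\bmd$.

\begin{lemma}\label{lem:H}
The space $H=\Hom(\Lambda,P)\ot_{\End(P)}\Hom(P,\Lambda)$ is one dimensional, and composition maps it onto $ks\subseteq K$. In particular, $\cC_m/J\simeq\Vect$.
\end{lemma}

\begin{proof}
Let $w$ run over the monomials $x^iy^j$, and let $w^*$ be the dual basis, so that $\tau(w^*w')=\delta_{w,w'}$. Each $w^*$ is a multiple of the complementary monomial. The bimodule maps $\Lambda\to P$ send $1$ to the elements
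\[\sum_wwc\ot w^*=\sum_ww\ot\sigma(c)w^*,\qquad c\in\Lambda.\]
Hence $H$ is the quotient of $\Lambda$ by the span of the elements $ca-a\sigma(c)$. This span lies in the radical. It contains $(1-\zeta^{m-1+j})x^{i+1}y^j$ and $(1-\zeta^{1-m})y^{j+1}$, so it is the radical. The class of $1$ is sent to
\[\sum_www^*=\operatorname{tr}(\sigma)s=\Big(\sum_{i=0}^{m-1}\zeta^{i(m-1)}\Big)\Big(\sum_{j=0}^{m-1}\zeta^{-j(m-1)}\Big)s,\]
which is nonzero because $\zeta^{m(m-1)}\neq1$.
\end{proof}

We identify $H$ with $k$ in such a way that $1$ is sent to $s$.

\subsection{The Center}

\begin{proposition}\label{prop:center}
The braided monoidal category $\cZ(\cC_m)$ does not depend on $m$, up to equivalence.
\end{proposition}

\begin{proof}
For a presheaf $\Phi$, put $N=\Phi(\Lambda)$ and $X=q\Phi\in\Lambda\bmd$. The objects $\Phi\ot P$ and $P\ot\Phi$ lie in $u\cC_m$. By \eqref{eq:jstar} and its mirror image, they also lie in the image of $j_*$. So $q$ is bijective on morphisms into or out of them. Consequently, half-braidings on $\Phi$ correspond to half-braidings on $X$, and a morphism is central exactly when its image under $q$ is. By (P4), the objects of $\cZ(\Lambda\bmd)\simeq\Vect$ are the bimodules $\Lambda\ot_kV$.

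For $X=\Lambda\ot_kV$, the morphisms $\Lambda\to P$ and $P\to\Lambda$ act on $\Phi$ through $K$-linear maps
\[\alpha\colon V=H\ot_kV\to N,\qquad\beta\colon N\to\Hom(\Lambda,X)=K\ot_kV.\]
Let $\beta_0\colon N\to V$ be the reduction of $\beta$ modulo $s$. By Lemma \ref{lem:H}, functoriality for the composites $P\to\Lambda\to P$ and $\Lambda\to P\to\Lambda$ amounts to
\[\beta\alpha(v)=s\ot v,\qquad\alpha\beta_0(n)=sn.\]
So the objects of $\cZ(\cC_m)$ are the quadruples $(V,N,\alpha,\beta)$ satisfying these relations.

A morphism $\Phi_1\ot\dots\ot\Phi_r\to\Phi$ in $\cC_m$ is a natural family of maps
\[\Phi_1(U_1)\ot_k\dots\ot_k\Phi_r(U_r)\to\Phi(U_1\ot_\Lambda\dots\ot_\Lambda U_r),\qquad U_i\in\{\Lambda,P\}.\]
If some $U_i$ is $P$, the target is $\Hom(U_1\ot_\Lambda\dots\ot_\Lambda U_r,X)$. These components are then determined by the image of the morphism under $q$, and they are automatically natural among themselves. A central morphism is therefore a pair consisting of a linear map $\phi\colon V_1\ot_k\dots\ot_kV_r\to V$ and a $K$-multilinear map $\psi\colon N_1\times\dots\times N_r\to N$. Naturality for $P\to\Lambda$ and $\Lambda\to P$ in the $i$-th variable reads
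\begin{align*}
\beta\psi(n_1,\dots,n_r)&=\phi_K(\beta n_1,\dots,\beta n_r),\\
\psi(n_1,\dots,\alpha v_i,\dots,n_r)&=\alpha\phi(\beta_0n_1,\dots,v_i,\dots,\beta_0n_r),
\end{align*}
where $\phi_K$ is the $K$-multilinear extension of $\phi$. Such pairs compose componentwise.

Precomposition with the braiding exchanges two adjacent arguments. For $\phi$, this holds because $\cZ(\Lambda\bmd)\simeq\Vect$. For $\psi$, it follows from the naturality of half-braidings with respect to the morphisms $n_i\colon\one\to\Phi_i$.

None of these descriptions involves $m$. A monoidal category is determined by its multicategory \cite{He}, and the braiding is determined by precomposition with it. The proposition follows.
\end{proof}

The unit of $\cZ(\cC_m)$ has $V=k$, $N=K$ and $\beta=\mathrm{id}$. Its only nonzero proper subobject is $J$, which has $V=k$ and $N=ks$.

\subsection{Proof of Theorem \ref{thm:C}}

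By Proposition \ref{prop:center}, it remains to separate the Morita classes. Let $\cM$ be a Morita equivalence between $\cC_m$ and $\cC_{m'}$. Put $\Lambda=\Lambda_m$ and $\Lambda'=\Lambda_{m'}$. The induced equivalence of centers preserves $J$. By Section \ref{sub:base}, $\cM/J$ is a Morita equivalence from $\Vect$ to itself, so $\cM/J\simeq\Vect$. Likewise, $u\cM$ is a Morita equivalence between $\Lambda\bmd$ and $\Lambda'\bmd$. Composing it with the standard Morita equivalences to $\Vect$ shows that $u\cM$ is the category of $\Lambda$-$\Lambda'$-bimodules.

Let $X\in\cM$ be the projective cover of the simple object of $\cM/J$, and let $\bar X$ be the bimodule $qX$. The bimodule $P\act X=\Lambda\ot_k\bar X$ is projective. So $\bar X$ is free over $\Lambda'$, say of rank $r'$. Symmetrically, it is free over $\Lambda$, say of rank $r$. Thus
\[rm^2=r'm'^2.\]

The functor $\Phi=\iHom(X,-)\act X$ is projective in $\End_{\cC_m}(\cM)\simeq\cC_{m'}^{\mop}$. So it corresponds to $\Lambda'^{\oplus c}\oplus(\Lambda'\ot_k\Lambda')^{\oplus d}$ for some $c$ and $d$. On $\cM/J\simeq\Vect$ it is the identity, so $c=1$. On $u\cM$ it is $Y\mapsto\Hom_{\Lambda'}(\bar X,Y)\ot_\Lambda\bar X$, which multiplies dimensions by $rr'$. Therefore $rr'=1+dm'^2$. By symmetry, $rr'\equiv1\pmod{m^2}$ as well.

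So $r$ and $r'$ are prime to both $m$ and $m'$. The equality $rm^2=r'm'^2$ now forces $m=m'$. \qed

\begin{remark}
The unit of $\cZ(\cC_m)$ has only scalar endomorphisms. So in Theorem \ref{thm:A}, simplicity of the central unit cannot be weakened to $\End_{\cZ(\cC)}(\one)=k$.
\end{remark}

\section{Applications}

\subsection{Finite Braided Pre-Tensor Categories}

\begin{proposition}\label{prop:braided}
Over any field, a finite braided pre-multitensor category $\cB$ with semisimple unit is rigid.
\end{proposition}

\begin{proof}
The braiding makes every endomorphism of $\one$ central. So we may assume that $\one$ is simple, and then $\cB$ is simple. By Proposition \ref{prop:exact}(1), $G\ot G\ot X\cong G\ot X\ot G$ is projective for all $X$. As $G\ot G$ is a projective generator, $\cB$ is an exact module category over itself. By (P2), $\cB^{\mop}\simeq\End_\cB(\cB)$ is rigid.
\end{proof}

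\begin{proof}[Proof of Corollary \ref{cor:fd}]
Subobjects of the unit of $\cB$ are transparent. So if $\cZ_{(2)}(\cB)$ is a separable multitensor category, then the unit of $\cB$ is semisimple, and $\cB$ is rigid by Proposition \ref{prop:braided}. A finite braided multitensor category with separable symmetric center is fully dualizable by \cite{De}.

Conversely, let $\cB$ be fully dualizable. Then $\HC(\cB)=\cB\boxtimes_{\cB\boxtimes\cB^{\mathrm{rev}}}\cB^{\mop}$ is fully dualizable in the Morita 3-category of finite pre-multitensor categories. This is the first step in the proof of \cite[Proposition 5.7]{DS}. By \cite[Theorem 5.5]{DS}, the center of $\HC(\cB)$ is then multifusion.

Let $\one\to e$ be an epimorphism in $\cB$. For projective $P,Q\in\cB$, the braiding identifies $(e\ot P)\boxtimes Q$ and $(P\ot e)\boxtimes Q$ as quotients of $P\boxtimes Q$. Every projective object of $\HC(\cB)$ is a summand of such an object $P\boxtimes Q$. So the kernel of $\one\to e\boxtimes\one$ is an ideal of $\HC(\cB)$, and this epimorphism splits. Now $\HC(\cB)$ acts on $\cB$, with $X\boxtimes Y$ acting as $X\ot-\ot Y$. Evaluating on $\one$ shows that $\one\to e$ splits. Thus the unit of $\cB$ is semisimple, and $\cB$ is rigid by Proposition \ref{prop:braided}.

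In particular, $\cB$ is an exact $\HC(\cB)$-module category. Its category of module endofunctors is $\cZ_{(2)}(\cB)$, which is separable by \cite[Proposition 5.7]{DS}.
\end{proof}

\subsection{Relative Centers}

Let $\cE$ be a finite symmetric multitensor category. Given a braided functor $\cE\to\cZ(\cC)$, let $\cZ(\cC,\cE)$ be the centralizer of its image.

\begin{corollary}\label{cor:relative}
Let $\cC$ be a finite pre-multitensor category over any field, equipped with a braided functor $\cE\to\cZ(\cC)$. If $\cZ(\cC,\cE)$ is a multitensor category, then $\cC$ is Morita equivalent to a finite multitensor category $\cT$, and $\cZ(\cC,\cE)\simeq\cZ(\cT,\cE)$.
\end{corollary}

\begin{proof}
The images of the objects of $\cE$ are rigid, so $\cZ(\cC,\cE)$ is closed under subquotients in $\cZ(\cC)$. Its unit is semisimple, so the unit of $\cZ(\cC)$ is semisimple too. Apply Theorem \ref{thm:A}, and transport the functor from $\cE$ along the equivalence of (P4).
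\end{proof}

Consequently, in the characterization of trivial relative Witt classes in \cite[Proposition 5.10]{DS}, the category $\cD$ witnessing triviality need only be assumed pre-multitensor. This is the extension called for in \cite[Remark 5.11]{DS}.

\begin{thebibliography}{KMMZ}

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023).

\bibitem[BJS]{BJS} A.~Brochier, D.~Jordan, N.~Snyder, \emph{On dualizability of braided tensor categories}, Compos. Math. 157 (2021).

\bibitem[Br]{Br} M.~Brou\'e, \emph{Equivalences of blocks of group algebras}, in Finite Dimensional Algebras and Related Topics, Kluwer, 1994.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[De]{De} T.~D\'ecoppet, \emph{Relative invertibility and full dualizability of finite braided tensor categories}, arXiv:2506.16241.

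\bibitem[DS]{DS} T.~D\'ecoppet, M.~Stroi\'nski, \emph{Finite pre-tensor categories that are Morita equivalent to finite tensor categories}, arXiv:2604.10753.

\bibitem[DM]{DM} P.~Deligne, J.~Milne, \emph{Tannakian categories}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem[DSPS]{DSPS} C.~Douglas, C.~Schommer-Pries, N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. 59 (2019).

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[He]{He} C.~Hermida, \emph{Representable multicategories}, Adv. Math. 151 (2000).

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann, \emph{Simple transitive 2-representations of small quotients of Soergel bimodules}, Trans. Amer. Math. Soc. 371 (2019).

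\bibitem[KM]{KM} T.~Kildetoft, V.~Mazorchuk, \emph{Special modules over positively based algebras}, Doc. Math. 21 (2016).

\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz, \emph{Cell 2-representations of finitary 2-categories}, Compos. Math. 147 (2011).

\bibitem[OU]{OU} V.~Ostrik, A.~Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).

\bibitem[SY]{SY} K.~Shimizu, H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\end{thebibliography}

\end{document}
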